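# Coverage Multiway Partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coverage multiway partition (Coverage-MP), we are given a weighted hypergraph with $k$ terminals. We must split the vertices into $k$ parts, one per terminal, and each hyperedge pays its weight once for every part that it meets. Bi, Chandrasekaran, and Joshi introduced this problem as a special case of monotone submodular multiway partition and obtained a $4/3$-approximation. We give a $5/4$-approximation for hypergraphs of arbitrary rank, using a compact linear program that is stronger than the Lovász relaxation. The same algorithm is a $(3/2-1/k)$-approximation for the connectivity objective of hypergraph partitioning, in which the first part met by a hyperedge is free. The previous factor for that objective was $2-2/k$. When the hypergraph is a graph, we improve the approximation factor for Coverage-MP from $1.125$ to $1.0625$, and the inapproximability factor under the Unique Games Conjecture from $1.00074$ to $1.024$.

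## 1 Introduction

Let $H=(V,E)$ be a hypergraph with weights $w:E\to\mathbb R_{\ge0}$ and terminals $t_1,\dots,t_k\in V$. A *multiway partition* is a partition $V_1,\dots,V_k$ of $V$ with $t_i\in V_i$ for every $i\in[k]$. We call $i$ the *label* of the vertices in $V_i$, and we write $\lambda_e$ for the number of labels that occur in the hyperedge $e$. We study two problems:

$$\text{Coverage-MP: }\ \min\sum_{e\in E}w_e\lambda_e,\qquad\qquad \text{Connectivity-MP: }\ \min\sum_{e\in E}w_e(\lambda_e-1).$$

Both minima range over multiway partitions. On graphs, the first problem is called Graph-Coverage-MP and the second is Graph-Multiway-Cut.

**Motivations and Connections.** In submodular multiway partition (Sub-MP), due to Zhao, Nagamochi, and Ibaraki [17], the objective is $\sum_i f(V_i)$ for a non-negative submodular function $f$. Bi, Chandrasekaran, and Joshi [2] studied monotone $f$ (Mono-Sub-MP). Coverage-MP is one of their three motivating examples, with $f(X)=\sum_{e:\,e\cap X\ne\emptyset}w_e$.

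The objectives of our two problems differ by the constant $w(E)$. They have the same optimal solutions, but an approximation for Coverage-MP gives no guarantee for Connectivity-MP. The latter objective, also known as the $K-1$ cut, is a standard one in hypergraph partitioning (see [16]). It is also a special case of Sub-MP: fix a vertex $r_e$ in each hyperedge and subtract the modular function $\sum_{e:\,r_e\in X}w_e$ from $f(X)$. The resulting function is in general neither monotone nor symmetric.

**Approximability.** Chekuri and Ene [7] introduced the relaxation of Sub-MP based on the Lovász extension. It gives a factor of $3/2-1/k$ for symmetric functions [7], $2-2/k$ for general functions [9], and $4/3$ for monotone functions [2]. To our knowledge, the last two are the best published factors for Connectivity-MP and Coverage-MP respectively. For Graph-Coverage-MP, [2] gives a $9/8$-approximation and rules out factors below $1.00074$ under the Unique Games Conjecture (UGC).

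Graph-Multiway-Cut admits a $1.2787$-approximation [3], and factors below $1.2325$ are ruled out under UGC [6, 13]. Its algorithms do not transfer directly to hypergraphs. For the related objective that sums the cut values of the parts, Ene and Nguyễn [8] showed that exponential clocks rounding loses a factor of $\Omega(\sqrt k)$.

### 1.1 Results and Techniques

Our algorithms are randomized and run in polynomial time, and their guarantees hold in expectation. Neither $k$ nor the size of the hyperedges needs to be bounded.

**Theorem 1.1.** Connectivity-MP admits a $(3/2-1/k)$-approximation.

**Theorem 1.2.** Coverage-MP admits a $5/4$-approximation.

One algorithm achieves both factors. Its rounding step is that of Călinescu, Karloff, and Rabani [5], and Theorem 1.1 extends their guarantee from graphs to all hypergraphs. Our contributions are the relaxation and the analysis.

The Lovász relaxation records only how often each label occurs in a hyperedge. The Basic LP of [9] records a distribution over all labelings of the hyperedge, and so has exponential size. Our relaxation records the *set* of labels that occur, exactly when that set has at most three members and through marginals otherwise. The analysis conditions on the set of the first $r$ labels in the random order and uses the fact that the $r$-th label is uniform in this set.

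For graphs, we improve both bounds of [2].

**Theorem 1.3.** Graph-Coverage-MP admits a $17/16$-approximation.

The algorithm of [2] is the exponential clocks rounding of Buchbinder, Naor, and Schwartz [4]. We mix it with threshold rounding, as [4] does for multiway cut. We also sometimes send all fractional vertices to one terminal, an idea used for multiway uncut by Langberg, Rabani, and Swamy [12]. The guarantee is relative to the linear program of [2], whose integrality gap is at least $22/21$ [2, 10]. Hence that gap lies between $1.0476$ and $1.0625$.

**Theorem 1.4.** Assuming UGC, for every constant $\epsilon>0$ it is NP-hard to approximate Graph-Coverage-MP within $128/125-\epsilon=1.024-\epsilon$.

A proof of UGC has recently been announced [15], which would make this result unconditional. Manokaran, Naor, Raghavendra, and Schwartz [13] convert integrality gaps for multiway cut into hardness by adding noise edges of very large total weight. Under the coverage objective, uncut edges are also paid for, so this weight destroys the gap. We show that a small constant noise weight suffices for the instance of Freund and Karloff [10].

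| Problem | Previous lower bound | Lower bound | Upper bound | Previous upper bound |
|---|---|---|---|---|
| Connectivity-MP | 1.2325 [6, 13] | unchanged | $3/2-1/k$ (Thm 1.1) | $2-2/k$ [9] |
| Coverage-MP | 1.00074 [2] | 1.024 (Thm 1.4) | 1.25 (Thm 1.2) | 4/3 [2] |
| Graph-Coverage-MP | 1.00074 [2] | 1.024 (Thm 1.4) | 1.0625 (Thm 1.3) | 1.125 [2] |

*Table 1: Bounds on approximability. All lower bounds assume UGC.*

These results fall short of the main question raised by [2], which is the exact approximability of Mono-Sub-MP. Our relaxation needs an explicit hypergraph, so it does not apply to a function given by an evaluation oracle. The upper and lower bounds in Table 1 also do not meet.

## 2 Coverage and Connectivity Multiway Partition

In this section we prove Theorems 1.1 and 1.2. Let $\Delta_k$ be the probability simplex in $\mathbb R^k$, with vertices $\mathbf e_1,\dots,\mathbf e_k$. For $x\in\mathbb R^k$ and $R\subseteq[k]$, we write $x(R)=\sum_{i\in R}x(i)$.

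### 2.1 The Relaxation

Let $\mathcal S$ be the family of subsets of $[k]$ of size one, two, or three. The variables are all non-negative:

- a point $x_v\in\Delta_k$ for each vertex $v$, with $x_{t_i}=\mathbf e_i$;
- numbers $p_{e,S}$ for $S\in\mathcal S$, a number $q_e$, and a vector $z_e\in\mathbb R^k$ for each hyperedge $e$;
- vectors $a_{e,v,S}\in\mathbb R^k$ for $S\in\mathcal S$, and a vector $b_{e,v}\in\mathbb R^k$, for each hyperedge $e$ and each $v\in e$.

We interpret $p_{e,S}$ as the probability that the set of labels in $e$ is $S$, and $q_e$ as the probability that $e$ has at least four labels. The entry $z_e(i)$ is the probability that $e$ has at least four labels and $i$ is one of them. We define

$$\Lambda_e:=\sum_{S\in\mathcal S}|S|\,p_{e,S}+z_e([k]).$$

The relaxation (Cov-MP-Rel) minimizes $\sum_e w_e\Lambda_e$ subject to the following constraints, for all $e\in E$, $v\in e$, and $S\in\mathcal S$:

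$$\sum_{S\in\mathcal S}p_{e,S}+q_e=1,\qquad z_e([k])\ge 4q_e, \tag{1}$$

$$x_v=\sum_{S\in\mathcal S}a_{e,v,S}+b_{e,v}, \tag{2}$$

$$a_{e,v,S}(S)=a_{e,v,S}([k])=p_{e,S},\qquad b_{e,v}\le z_e. \tag{3}$$

This linear program has polynomial size.

**Proposition 2.1.** For every multiway partition, (Cov-MP-Rel) has a feasible solution with $\Lambda_e=\lambda_e$ for every $e\in E$.

*Proof.* Set $x_v=\mathbf e_i$ for $v\in V_i$. Fix $e$, and let $L$ be the set of labels that occur in it. If $|L|\le3$, set $p_{e,L}=1$ and $a_{e,v,L}=x_v$. Otherwise, set $q_e=1$, $z_e=\sum_{i\in L}\mathbf e_i$, and $b_{e,v}=x_v$. Set all remaining variables to zero. In both cases (1)–(3) hold and $\Lambda_e=|L|$. ∎

**Remark 2.1.** The Lovász relaxation charges $\sum_i\max_{v\in e}x_v(i)$ for the hyperedge $e$. By (2) and (3), this is at most $\Lambda_e$, and it can be smaller. Suppose that $e$ consists of the points $(\frac12,\frac12,0)$, $(\frac12,0,\frac12)$, and $(0,\frac12,\frac12)$. The Lovász relaxation charges $3/2$. Each coordinate vanishes at some vertex of $e$, so $p_{e,S}=0$ for every singleton $S$, and therefore $\Lambda_e\ge2$. Under the connectivity objective, the two charges differ by a factor of at least two.

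### 2.2 Approximation Algorithm

**Algorithm 1** (Coverage-MP Rounding)

1. Compute an optimal solution to (Cov-MP-Rel).
2. Choose $\theta\in(0,1]$ and an ordering $i_1,\dots,i_k$ of $[k]$, uniformly and independently.
3. For $r=1,\dots,k-1$, give label $i_r$ to every unlabeled vertex $v$ with $x_v(i_r)\ge\theta$.
4. Give label $i_k$ to the remaining vertices.

Since $x_{t_i}=\mathbf e_i$, the terminal $t_i$ receives label $i$. So the output is a multiway partition. The next lemma bounds the expected cost of one hyperedge.

**Lemma 2.1.** For every $e\in E$, the output of Algorithm 1 satisfies

$$\mathbb E[\lambda_e-1]\le\sum_{S\in\mathcal S}p_{e,S}\,(|S|-1)\Big(1+\frac1{|S|}-\frac1k\Big)+\Big(1-\frac1k\Big)z_e([k]).$$

*Proof.* Define $m(i):=z_e(i)+\sum_{S\ni i}p_{e,S}$, so that $m([k])=\Lambda_e$. By (2) and (3), for all $v\in e$, $i\in[k]$, and $R\subseteq[k]$,

$$x_v(i)\le m(i)\qquad\text{and}\qquad x_v(R)\ge\sum_{S\in\mathcal S:\,S\subseteq R}p_{e,S}. \tag{4}$$

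For each non-empty $R\subseteq[k]$, fix a vertex $v(R)\in e$ that minimizes $\max_{i\in R}x_v(i)$. Let $R_r:=\{i_1,\dots,i_r\}$.

Call a position $r\in[k-1]$ *charged* if both $i_r$ and some later label occur in $e$. Exactly $\lambda_e-1$ positions are charged. Suppose that $r$ is charged.

- Some vertex of $e$ receives label $i_r$ in Step 3, so $\theta\le m(i_r)$.
- Some vertex of $e$ receives a later label, so all of its coordinates in $R_r$ are below $\theta$. The same is then true of $v(R_r)$.

Thus $x_{v(R_r)}(i_r)<\theta\le m(i_r)$. The ordering is independent of $\theta$, and $x_{v(R_r)}(i_r)\le m(i_r)$ always holds. Hence

$$\Pr[r\text{ is charged}]\le\mathbb E[m(i_r)]-\mathbb E\big[x_{v(R_r)}(i_r)\big]. \tag{5}$$

The first expectation equals $\Lambda_e/k$. For the second, we condition on the *set* $R_r$. This fixes the vertex $v(R_r)$ and leaves $i_r$ uniform in $R_r$. By (4),

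$$\mathbb E\big[x_{v(R_r)}(i_r)\big]=\frac1r\,\mathbb E\big[x_{v(R_r)}(R_r)\big]\ge\sum_{S\in\mathcal S}p_{e,S}\,\frac{\Pr[S\subseteq R_r]}{r}.$$

For a set $S$ of size $s$, we have

$$\sum_{r=1}^{k-1}\frac{\Pr[S\subseteq R_r]}r=\sum_{r=1}^{k-1}\frac{\binom rs}{r\binom ks}=\frac{1}{s\binom ks}\sum_{r=1}^{k-1}\binom{r-1}{s-1}=\frac{\binom{k-1}s}{s\binom ks}=\frac1s-\frac1k.$$

Summing (5) over $r$ therefore gives

$$\mathbb E[\lambda_e-1]\le\Big(1-\frac1k\Big)\Lambda_e-\sum_{S\in\mathcal S}p_{e,S}\Big(\frac1{|S|}-\frac1k\Big).$$

The lemma follows by expanding $\Lambda_e$ and using $s(1-\frac1k)-\frac1s+\frac1k=(s-1)(1+\frac1s-\frac1k)$. ∎

*Proof of Theorem 1.1.* Write $Z_e:=z_e([k])$. By (1),

$$\Lambda_e-1=\sum_{S\in\mathcal S}p_{e,S}(|S|-1)+(Z_e-q_e)\qquad\text{and}\qquad Z_e\le\tfrac43(Z_e-q_e).$$

We compare this with Lemma 2.1 term by term. Singletons contribute nothing to either expression. For $|S|\ge2$, we have $1+\frac1{|S|}-\frac1k\le\frac32-\frac1k$. Finally, $\frac43(1-\frac1k)\le\frac32-\frac1k$. Hence

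$$\mathbb E[\lambda_e-1]\le\Big(\frac32-\frac1k\Big)(\Lambda_e-1).$$

By Proposition 2.1, $\sum_ew_e(\Lambda_e-1)$ is at most the optimum of Connectivity-MP. ∎

*Proof of Theorem 1.2.* Drop the terms $-1/k$ in Lemma 2.1, and add $1=\sum_Sp_{e,S}+q_e$ to both sides. We obtain

$$\mathbb E[\lambda_e]\le\sum_{S\in\mathcal S}p_{e,S}\Big(|S|+1-\frac1{|S|}\Big)+Z_e+q_e.$$

The inequality $s+1-\frac1s\le\frac54s$ is equivalent to $(s-2)^2\ge0$, and $q_e\le Z_e/4$ by (1). Thus $\mathbb E[\lambda_e]\le\frac54\Lambda_e$, and Proposition 2.1 completes the proof. ∎

## 3 Graph Coverage Multiway Partition

In a graph, the coverage objective is $w(E)$ plus the weight of the cut edges. We prove Theorem 1.3 in Section 3.1 and Theorem 1.4 in Section 3.2.

### 3.1 Approximation Algorithm

We use the linear program of [2]. It chooses points $x_v\in\Delta_k$ with $x_{t_i}=\mathbf e_i$ so as to minimize

$$\sum_{uv\in E}w_{uv}(1+\epsilon_{uv}),\qquad\text{where }\epsilon_{uv}:=\tfrac12\|x_u-x_v\|_1.$$

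**Algorithm 2** (Graph-Coverage-MP Rounding). Compute an optimal solution $x$, and then do exactly one of the following.

- **(A)** With probability $13/16$, draw independent rate-one exponential variables $Z_1,\dots,Z_k$. Give each vertex $v$ the label $i$ that minimizes $Z_i/x_v(i)$.
- **(B)** With probability $2/16$, draw $\theta$ uniformly from $(1/2,1)$. Give $v$ the label $i$ if $x_v(i)\ge\theta$, and the label $k$ if there is no such $i$.
- **(C)** With probability $1/16$, proceed as in (B) with $\theta=1$.

Each option returns a multiway partition. Fix an edge, let $x,y\in\Delta_k$ be the points of its endpoints, and let $\epsilon=\frac12\|x-y\|_1$. Write $P_A,P_B,P_C$ for the probabilities that the three options cut this edge.

The analysis in [2] uses the bound $P_A\le2\epsilon/(1+\epsilon)$. We need a refinement that gains whenever a large coordinate changes, since that is when option (B) can cut the edge.

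**Lemma 3.1.** For every $i\in[k]$,

$$P_A\le\frac{2\epsilon}{1+\epsilon}-\frac{\min\{x(i),y(i)\}\,|x(i)-y(i)|}{(1+\epsilon)^2}.$$

*Proof.* Consider a label $j$ with $x(j)\ge y(j)>0$. Both endpoints receive label $j$ when $Z_l>Z_j\max\{x(l)/x(j),\,y(l)/y(j)\}$ for every $l\ne j$. Integrating over $Z_j$, the probability of this event is

$$\frac{y(j)}{y(j)+\sum_{l\ne j}\max\{x(l)y(j)/x(j),\,y(l)\}}\ \ge\ \frac{y(j)}{y(j)+\sum_{l\ne j}\max\{x(l),y(l)\}}.$$

We have $\sum_l\max\{x(l),y(l)\}=1+\epsilon$. By symmetry between $x$ and $y$, for every $j$ the probability that both endpoints receive label $j$ is at least

$$\frac{\min\{x(j),y(j)\}}{1+\epsilon-|x(j)-y(j)|}\ \ge\ \min\{x(j),y(j)\}\Big(\frac1{1+\epsilon}+\frac{|x(j)-y(j)|}{(1+\epsilon)^2}\Big).$$

Sum over $j$, use $\sum_j\min\{x(j),y(j)\}=1-\epsilon$, and keep the second term only for $j=i$. ∎

**Lemma 3.2.** We have $13P_A+2P_B+P_C\le1+17\epsilon$.

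*Proof.* Suppose first that one of the two points is a vertex of the simplex, say $x=\mathbf e_i$. Then $y(i)=1-\epsilon$, so $P_A=\epsilon$, $P_B\le2\epsilon$, and $P_C\le1$. The lemma follows in this case.

Otherwise $P_C=0$. We may assume that $x(i)$ is the largest among all coordinates of $x$ and $y$. Set

$$c:=y(i),\qquad h:=x(i)-y(i)\le\epsilon,\qquad D:=\big(x(i)-\max\{c,\tfrac12\}\big)_+\le\min\{\epsilon,\tfrac12\},$$

where $t_+=\max\{t,0\}$. Option (B) can cut the edge only when $\max\{c,\frac12\}<\theta\le x(i)$. Hence $P_B\le2D$.

We claim that

$$2ch\ge D-(\epsilon-\tfrac12)_+. \tag{6}$$

This is immediate if $D=0$. If $c\ge\frac12$, then $D=h$ and (6) holds. In the remaining case, $c<\frac12$ and $D=c+h-\frac12$, so $2ch-D=(1-2c)(\frac12-h)\ge-(\epsilon-\frac12)_+$.

By Lemma 3.1 and (6),

$$13P_A+2P_B\le\frac{26\epsilon}{1+\epsilon}+4D-\frac{13}{2}\cdot\frac{D-(\epsilon-\frac12)_+}{(1+\epsilon)^2}.$$

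After multiplying by $(1+\epsilon)^2$, it suffices to show that

$$(1+\epsilon)(17\epsilon^2-8\epsilon+1)\ \ge\ D\Big(4(1+\epsilon)^2-\frac{13}2\Big)+\frac{13}2\Big(\epsilon-\frac12\Big)_+. \tag{7}$$

The left side is positive, since the quadratic has negative discriminant. If $4(1+\epsilon)^2\le13/2$, then $\epsilon<1/2$ and the right side is at most zero. Otherwise, the right side increases with $D$, so we may take $D=\min\{\epsilon,\frac12\}$.

**Case 1.** Suppose that $\epsilon\le1/2$. The left side of (7) minus the right side is

$$13\epsilon^3+\epsilon^2-\tfrac92\epsilon+1.$$

This is positive for $\epsilon\le2/9$. For $\epsilon>2/9$, we use the tangent bounds $\epsilon^3\ge\frac\epsilon3-\frac2{27}$ and $\epsilon^2\ge\frac{2\epsilon}3-\frac19$. They show that the expression is at least $\frac\epsilon2-\frac2{27}>0$.

**Case 2.** Suppose that $\epsilon>1/2$. The difference is now

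$$17\epsilon^3+7\epsilon^2-\tfrac{35}2\epsilon+\tfrac{11}2.$$

This function is convex for $\epsilon\ge0$. At $\epsilon=1/2$ it has value $5/8$ and derivative $9/4$. Hence it is positive for $\epsilon>1/2$. ∎

*Proof of Theorem 1.3.* By Lemma 3.2, every edge $uv$ satisfies

$$\mathbb E[\lambda_{uv}]\le1+\frac{1+17\epsilon_{uv}}{16}=\frac{17}{16}(1+\epsilon_{uv}).$$

Multiplying by $w_{uv}$ and summing over the edges gives the theorem. ∎

### 3.2 Inapproximability

We follow the framework of Khot, Kindler, Mossel, and O'Donnell [11]. A *unique game* consists of a bipartite multigraph with sides $A$ and $B$, an alphabet $[R]$, and a permutation $\pi_{ab}$ of $[R]$ for each edge $ab$. An assignment $\sigma:A\cup B\to[R]$ satisfies $ab$ if $\sigma(b)=\pi_{ab}(\sigma(a))$. The *value* of the game is the largest fraction of edges that one assignment satisfies. UGC states that for every $\gamma>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\gamma$ from value at most $\gamma$.

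Let $F$ be a real function on $\{-1,1\}^R$. Its low-degree influences are

$$\mathrm{Inf}^{\le d}_r(F):=\sum_{S\ni r,\ |S|\le d}\hat F(S)^2.$$

Its noise stability is $\mathrm{Stab}_\rho(F):=\mathbb E[F(z)F(z')]$, where $z$ is uniform and $z'$ is obtained by switching each coordinate independently with probability $(1-\rho)/2$. We use the same notation over any two-letter alphabet.

Let $\Phi$ be the standard normal distribution function. Define $\Gamma_\rho(p):=\Pr[X\le\Phi^{-1}(p),\,Y\le\Phi^{-1}(p)]$, where $X,Y$ are standard Gaussians with correlation $\rho$. We need the Majority Is Stablest theorem of Mossel, O'Donnell, and Oleszkiewicz.

**Theorem 3.1** ([14]). For all $\rho\in[0,1)$ and $\delta>0$, there exist $d$ and $\tau>0$ with the following property. If $F:\{-1,1\}^R\to[0,1]$ has $\mathrm{Inf}_r^{\le d}(F)\le\tau$ for all $r$, then $\mathrm{Stab}_\rho(F)\le\Gamma_\rho(\mathbb E F)+\delta$.

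We fix $\rho=19/20$, so that each coordinate is switched with probability $1/40$.

**Proposition 3.1.** For every $p\in[0,1]$, we have $p-\Gamma_\rho(p)\ge\frac1{10}\min\{p,1-p\}$.

*Proof.* The derivative $\Gamma_\rho'(p)=2\Phi\big(\Phi^{-1}(p)\sqrt{(1-\rho)/(1+\rho)}\big)$ is increasing, so $p-\Gamma_\rho(p)$ is concave. It vanishes at $0$ and $1$. At $p=1/2$ it equals $\arccos(\rho)/(2\pi)$ by Sheppard's formula. This is at least $1/20$ because $\cos(\pi/10)>0.951>\rho$. ∎

**The reduction.** Fix a large constant $k$ and a small constant $\delta>0$. Let $d$ and $\tau$ be given by Theorem 3.1, and choose $\gamma<\min\{\delta,\ \delta\tau^2/(4dk^2)\}$.

Given a unique game, we create terminals $t_1,\dots,t_k$. We also create a vertex $(b,\{i,j\},z)$ for every $b\in B$, every pair $\{i,j\}\subseteq[k]$, and every $z\in\{i,j\}^R$. For a string $z$ and an edge $ab$, define the string $z^{ab}$ by $z^{ab}_{\pi_{ab}(r)}=z_r$.

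The edges come from the following experiment. Choose $a\in A$ with probability proportional to its degree, and choose two edges $ab$ and $ab'$ at $a$, uniformly and independently. Choose distinct $i,j,l\in[k]$ and a string $z\in\{i,j\}^R$ uniformly. Join the vertex $(b,\{i,j\},z^{ab})$ to:

1. the terminal $t_i$ (a *terminal edge*);
2. the vertex $(b,\{i,l\},y^{ab})$, where $y$ is $z$ with every $j$ replaced by $l$ (a *cross edge*);
3. the vertex $(b',\{i,j\},(z')^{ab'})$, where $z'$ is $z$ with each coordinate switched independently with probability $1/40$ (a *noise edge*).

The weight of an edge is the probability of generating it, multiplied by $4$, $3$, or $5$ for the three types respectively. The total weight is $12$. A loop is never cut, so we may replace it by an edge of the same weight to a new leaf without changing the optimum. Terminal edges and cross edges are the two edge types of the instance in [10].

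**Lemma 3.3.** If the game has value at least $1-\gamma$, then some multiway partition cuts weight at most $29/8+10\gamma$.

*Proof.* Let $\sigma$ satisfy a $1-\gamma$ fraction of the edges. Give the vertex $(b,\{i,j\},z)$ the label $z_{\sigma(b)}$. A random terminal edge or cross edge is cut with probability $1/2$.

Both $ab$ and $ab'$ are satisfied with probability at least $1-2\gamma$. In that case, the endpoints of the noise edge have labels $z_{\sigma(a)}$ and $z'_{\sigma(a)}$, which differ with probability $1/40$. So the cut weight is at most $\frac42+\frac32+5(\frac1{40}+2\gamma)$. ∎

**Lemma 3.4.** If the game has value at most $\gamma$, then every multiway partition cuts weight at least $(1-\delta)\big(4-10\delta-\frac6{k-2}\big)$.

*Proof.* Fix a multiway partition. For each ordered pair $(i,j)$, let $f_{b,i,j}(z)$ indicate whether $(b,\{i,j\},z)$ has label $i$. Define $F_{a,i,j}(z):=\mathbb E_b[f_{b,i,j}(z^{ab})]$, where $ab$ is a uniform edge at $a$. Call $a$ *good* if $\mathrm{Inf}_r^{\le d}(F_{a,i,j})\le\tau$ for all $r,i,j$.

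**Claim 3.1.** The vertex $a$ chosen in the experiment is good with probability at least $1-\delta$.

*Proof.* For $b\in B$, let $L_b$ be the set of coordinates $r$ with $\mathrm{Inf}_r^{\le d}(f_{b,i,j})\ge\tau/2$ for some $i,j$. The low-degree influences of each function sum to at most $d$, so $|L_b|\le2dk^2/\tau$. Choose $\sigma(b)$ uniformly from $L_b$ whenever this set is non-empty.

If $a$ is not good, let $\sigma(a)$ be a coordinate $r$ with $\mathrm{Inf}_r^{\le d}(F_{a,i,j})>\tau$ for some $i,j$. By convexity, $\mathbb E_b[\mathrm{Inf}^{\le d}_{\pi_{ab}(r)}(f_{b,i,j})]>\tau$. Influences are at most $1$, so $\pi_{ab}(r)\in L_b$ for at least a $\tau/2$ fraction of the edges at $a$.

Extend $\sigma$ arbitrarily. If the claim failed, then $\sigma$ would satisfy an expected fraction of at least $\delta\tau^2/(4dk^2)>\gamma$ of the edges, a contradiction. ∎

Now condition on a good $a$ and on the unordered triple $T=\{i,j,l\}$ chosen in the experiment. For each pair $\{i,j\}\subset T$, consider the label of the random vertex $(b,\{i,j\},z^{ab})$. We define:

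- $p_{ij}=\mathbb E F_{a,i,j}$, the probability that the label is $i$;
- $d_{ij}=1-p_{ij}-p_{ji}$, the probability that it lies outside $\{i,j\}$;
- $o_{ij}$, the probability that it is the third member of $T$.

Let $D$ and $O$ be the sums of $d_{ij}$ and of $o_{ij}$ over the three pairs in $T$. Let $\mu$ be the smallest of the six numbers $p_{ij}$. We bound the conditional contribution of each edge type to the cut weight.

*Terminal edges.* The six numbers $p_{ij}$ sum to $3-D$. So the contribution is

$$4\cdot\frac{6-(3-D)}6=2+\frac23D. \tag{8}$$

*Cross edges.* Consider a cross edge between the pairs $\{i,j\}$ and $\{i,l\}$. If it is uncut, then its common label is $i$, or $j$, or $l$, or lies outside $T$. Hence it is uncut with probability at most

$$\min\{p_{ij},p_{il}\}+o_{il}+o_{ij}+\min\{d_{ij},d_{il}\}.$$

We sum this bound over the three choices of $i\in T$. Name the members of $T$ as $1,2,3$ so that $\mu=\min\{p_{31},p_{32}\}$.

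- The first terms sum to at most $p_{12}+p_{21}+\mu=1-d_{12}+\mu$.
- The two middle terms sum to $2O$.
- If the three numbers $d_{ij}$ are $d'\le d''\le d'''$, the last terms sum to $2d'+d''\le d_{12}+\frac23D$.

Each choice of $i$ carries weight $1$, so the contribution of cross edges is at least

$$3-\Big(1+\mu+\frac23D+2O\Big)=2-\mu-\frac23D-2O. \tag{9}$$

*Noise edges.* Consider a noise edge for the pair $\{i,j\}$. The probability that its first endpoint has label $i$ and its second does not is $p_{ij}-\mathrm{Stab}_\rho(F_{a,i,j})$. We have $p_{ij}\ge\mu$ and $1-p_{ij}\ge p_{ji}\ge\mu$. By Theorem 3.1 and Proposition 3.1, this probability is at least $\mu/10-\delta$. The same bound holds for label $j$, and the two events are disjoint. So the contribution is at least

$$5\cdot2\Big(\frac\mu{10}-\delta\Big)=\mu-10\delta. \tag{10}$$

The sum of (8), (9), and (10) is $4-10\delta-2O$. Given a pair in $T$, the third member of $T$ is uniform among the other $k-2$ labels. Thus the average of $O$ over $T$ is at most $3/(k-2)$. The lemma now follows from Claim 3.1. ∎

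*Proof of Theorem 1.4.* The reduction runs in polynomial time because $k$ and $R$ are constants. The coverage objective is $12$ plus the cut weight. By Lemmas 3.3 and 3.4, assuming UGC, it is NP-hard to distinguish

$$\mathrm{OPT}\le\frac{125}8+10\delta\qquad\text{from}\qquad\mathrm{OPT}\ge12+(1-\delta)\Big(4-10\delta-\frac6{k-2}\Big).$$

As $\delta\to0$ and $k\to\infty$, the ratio of these two bounds tends to $128/125$. ∎

**Remark 3.1.** Averaging over triples so that the third label becomes negligible is the idea behind the non-opposite cuts of Angelidakis, Makarychev, and Manurangsi [1]. The additional observation here is that one quantity, $\mu$, controls both the saving on cross edges in (9) and the loss on noise edges in (10). This is what keeps the noise weight small.
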